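# The general solution and nonsingular lumps of the symmetric (2+1)-dimensional Lotka–Volterra equation with self-consistent sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** The initial-boundary value problem for the symmetric (2+1)-dimensional Lotka–Volterra equation with self-consistent sources is solved for all summable initial data. An explicit change of variables linearizes the system. The tau function of every solution is the sum of all minors of a solution of the linear equation, and the life span is the first time at which its infimum reaches zero. As applications, we obtain global solutions with the sharp decay rate $t^{-2/3}$, solutions that blow up, and nonsingular $N$-lump solutions for every $N$.

## 1 Introduction

Integrable equations in 2+1 dimensions often stay integrable when they are coupled to their own eigenfunctions. Such equations with self-consistent sources (ESCSs) go back to Mel'nikov [1]. They can be produced by letting the constants in a known solution depend on time, either through the source generation procedure of Hu and Wang [2] or through Darboux transformations [3]. Lattice equations have been treated in both ways [2, 4, 5]. These methods supply families of solutions, but they do not tell us whether given initial data belong to one of the families.

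Among the two-dimensional extensions of the Lotka–Volterra lattice, the symmetric (2+1)-dimensional Lotka–Volterra (2DLV) equation of Hu, Li, Nimmo and Yu [6] is a lattice analogue of the Nizhnik–Veselov–Novikov (NVN) equation. Cui, Li and Yao [7] constructed its extension with sources and found finite Pfaffian solutions, including dromions, solitons and breathers. They also conjectured that both equations have nonsingular lumps. To our knowledge, neither this conjecture nor the initial value problem has been settled.

Several earlier ideas enter our work. Nizhnik [8] integrated the continuous equation by inverse scattering, and Fokas and Santini [9] showed how boundary data at infinity enter the linearized flow of the Davey–Stewartson I equation. Pfaffians arise from iterated Moutard transformations [10], whose lattice version is due to Nimmo and Schief [11]. Pfaffian formulas for sums of minors are due to Okada, Stembridge, and Ishikawa and Wakayama [12–14]; see [15] for a recent application to BKP solitons. Lumps of the BKP and NVN equations were studied in [16–18].

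In this paper we pass from the particular solutions of [7] to the general solution with summable $u$. The initial data may be of any size, and the boundary values and incoming source waves may be prescribed freely. We also prove the conjecture on lumps.

The plan is as follows. Section 2 extends the Pfaffian construction to an arbitrary background. Section 3 contains the main result, Theorem 1. Section 4 gives Bessel-type solutions, global decaying solutions and lumps. Section 5 concludes.

## 2 The symmetric 2DLV ESCS and Pfaffian solutions on an arbitrary background

The subscripts $m,n$ and $\bar m,\bar n$ denote forward and backward unit shifts, and $\Delta_mv=v_m-v$, $\Delta_nv=v_n-v$. For a real function $\phi(m,n,t)$ put
$$u=\Delta_m\Delta_n\phi,\qquad a=e^{\Delta_n^2\phi_{\bar n}},\qquad b=e^{\Delta_m^2\phi_{\bar m}},$$
so that $a_m=ae^{u-u_{\bar n}}$ and $b_n=be^{u-u_{\bar m}}$. Any two solutions $q,r$ of the discrete Moutard equation
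$$\theta_{mn}+\theta=e^{-u}(\theta_m+\theta_n)\tag{2.1}$$
have a potential $\omega(q,r)$, defined up to a constant by
$$\Delta_m\omega=qr_m-q_mr,\qquad \Delta_n\omega=q_nr-qr_n.$$
The symmetric 2DLV ESCS is
$$2u_t=\mathcal N+\frac12\sum_{i=1}^K\Delta_m\Delta_n\omega(q_i,r_i),\qquad \mathcal N=\Delta_n\big[a(e^{-u_{\bar n}}-e^u)\big]+\Delta_m\big[b(e^{-u_{\bar m}}-e^u)\big],\tag{2.2}$$
where all $q_i,r_i$ solve (2.1). This is the system (2.22)–(2.24) of [7], because
$$2\Delta_m\Delta_n\omega(q,r)=(q_{mn}-q)(r_m-r_n)+(q_m-q_n)(r-r_{mn}).$$
The case $K=0$ is the symmetric 2DLV equation.

For columns $x,y$ write $x\wedge y=xy^T-yx^T$. Let $\theta$ be a column of an even number of solutions of (2.1), and let $\Omega$ be a skew matrix with
$$\Delta_m\Omega=\theta\wedge\theta_m,\qquad\Delta_n\Omega=\theta_n\wedge\theta.\tag{2.3}$$
Suppose $\tau=\operatorname{Pf}\Omega>0$, and set
$$\Gamma=\Omega^{-1},\quad\Theta=\Gamma\theta,\quad\langle x,y\rangle=x^T\Gamma y,\quad V=a\,\theta_{\bar n}\wedge\theta_n+b\,\theta_m\wedge\theta_{\bar m}.$$
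In this section a tilde marks quantities built from $\tilde\phi=\phi+\ln\tau$.

**Lemma 1.**

1. $\tau_m/\tau=1+\langle\theta_m,\theta\rangle$, $\ \tau_n/\tau=1+\langle\theta,\theta_n\rangle$ and $\tau_{mn}/\tau=1+e^{-u}\langle\theta_m,\theta_n\rangle$.
2. $\Theta$ solves (2.1) with $\tilde u$ in place of $u$, and $\Delta_m\Gamma=\Theta\wedge\Theta_m$, $\ \Delta_n\Gamma=\Theta_n\wedge\Theta$.
3. $\frac12\Delta_m\Delta_n\operatorname{tr}(\Gamma V)=\tilde{\mathcal N}-\mathcal N$.

*Proof.* Interchanging $m$ and $n$ amounts to changing the sign of $\Omega$, so one direction suffices. Put $c=e^{-u}$, $c'=e^{-u_{\bar n}}$, $\rho=\tau_m/\tau$ and
$$A^\pm=\langle\theta,\theta(m,n\pm1)\rangle,\qquad B^\pm=\langle\theta_m,\theta(m,n\pm1)\rangle.$$
By (2.1) and (2.3),
$$\Omega_{mn}=\Omega+c\,\theta_n\wedge\theta_m,\quad\Omega_{\bar n}=\Omega+\theta_{\bar n}\wedge\theta,\quad\Omega_{m\bar n}=\Omega+\theta_{\bar n}\wedge\theta_m/c'.$$
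The identity $\operatorname{Pf}(\Omega+x\wedge y)=\tau(1+\langle y,x\rangle)$ gives part 1, together with $\tau_{\bar n}/\tau=1+A^-$ and $\tau_{m\bar n}/\tau=1+B^-/c'$.

Multiplication by $\Omega_m$ shows that $\Gamma_m\theta=\Theta/\rho$ and $\Theta_m=\Gamma\theta_m/\rho$. Hence
$$\Delta_m\Gamma=-\Gamma_m(\theta\wedge\theta_m)\Gamma=\Theta\wedge\Theta_m,\qquad \Gamma_m\theta_n=\frac{\tau_n}{\tau}\Theta_n+A^+\Theta_m-\frac{B^+}{\rho}\Theta.$$
It follows that
$$\frac{\tau_{mn}}{\tau_m}\Theta_{mn}=\Gamma_m\big(c\theta_m+c\theta_n-\theta\big)=c\frac{\tau_n}{\tau}(\Theta_m+\Theta_n)-\frac{\tau_{mn}}{\tau_m}\Theta,$$
which proves part 2.

The $a$-term of $\frac12\operatorname{tr}(\Gamma V)$ is $P=a\langle\theta_n,\theta_{\bar n}\rangle$. Since $a_m=ac'/c$,
$$P_m=a(\theta_m+\theta_n-\theta/c)^T\,\Gamma_m\,(\theta_m+\theta_{\bar n}-c'\theta).$$
Also $\theta_n^T\Gamma_m\theta_{\bar n}=\langle\theta_n,\theta_{\bar n}\rangle+(A^+B^--A^-B^+)/\rho$. Expanding, we find
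$$\Delta_mP=\frac a\rho\Big[(1+A^+)(c'+B^-)-(1+A^-)(c^{-1}+B^+)\Big]-a(c'-c^{-1}).$$
The first term equals $\tilde a(e^{-\tilde u_{\bar n}}-e^{\tilde u})$. Applying $\Delta_n$ and adding the $b$-term gives part 3. ∎

**Lemma 2.** Let $g,h$ solve (2.1). The relations $\delta(\theta\wedge\theta_m)=\Delta_mW$ and $\delta(\theta_n\wedge\theta)=\Delta_nW$ hold for each of the variations

1. $\delta\theta=a(\theta_{\bar n}-\theta_n)+b(\theta_{\bar m}-\theta_m)$, with $W=V$;
2. $\delta\theta=g\,\omega(h,\theta)-h\,\omega(g,\theta)$, with $W=\omega(h,\theta)\wedge\omega(g,\theta)$.

*Proof.* In case 1 it suffices to treat the $a$-term. The $n$-relation is immediate. The $m$-relation is the expansion of
$$a_m(\theta_{m\bar n}+\theta)\wedge(\theta_{mn}+\theta)=a(\theta_m+\theta_{\bar n})\wedge(\theta_m+\theta_n),$$
which follows from (2.1). In case 2 put $G=\omega(g,\theta)$ and $H=\omega(h,\theta)$. Both sides of the $m$-relation equal
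$$(gH-hG)\wedge\theta_m+\theta\wedge(g_mH-h_mG)+(g_mh-h_mg)\,\theta\wedge\theta_m.$$
The $n$-relation follows by symmetry. ∎

The source generation procedure now works on any background.

**Proposition 1.** Let $\phi$ solve (2.2) with $K=0$. Let $\theta$ satisfy (2.1) and $2\theta_t=a(\theta_{\bar n}-\theta_n)+b(\theta_{\bar m}-\theta_m)$. For any continuous columns $\alpha_i(t),\beta_i(t)$, the equation
$$2\Omega_t=V+\frac12\sum_i\beta_i\wedge\alpha_i\tag{2.4}$$
is compatible with (2.3). If $\tau>0$, then $\tilde\phi$, $q_i=\alpha_i^T\Theta$ and $r_i=\beta_i^T\Theta$ solve (2.2). Complex $\theta,\alpha_i,\beta_i$ are allowed.

*Proof.* Compatibility is Lemma 2. We have $2(\ln\tau)_t=\frac12\operatorname{tr}(\Gamma V)+\frac12\sum_i\langle\alpha_i,\beta_i\rangle$. Apply $\Delta_m\Delta_n$ and use Lemma 1, by which $\langle\alpha_i,\beta_i\rangle$ is a potential $\omega(q_i,r_i)$. ∎

## 3 The general solution of the symmetric 2DLV ESCS

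### 3.1 The initial-boundary value problem

Write $\ell^1=\ell^1(\mathbb Z^2)$ and $(\Sigma v)(m,n)=\sum_{j<m,\,k<n}v(j,k)$. We call the functions $X_j=\mathbf 1_{m>j}$, $1$ and $Y_k=\mathbf 1_{n>k}$ *steps*, and order them by
$$\cdots\prec X_1\prec X_0\prec X_{-1}\prec\cdots\prec1\prec\cdots\prec Y_{-1}\prec Y_0\prec Y_1\prec\cdots.$$
They solve (2.1) with $u=0$, and a skew choice of their potentials is
$$\omega_0(e,e')=ee'\qquad\text{for }e\succ e'.\tag{3.1}$$
A *free wave* is a combination of steps with summable coefficients, normed by the $\ell^1$ norm of the coefficients. We extend $\omega_0$ bilinearly to free waves, and put $g^{\leftarrow}(n)=g(-\infty,n)$ and $g^{\downarrow}(m)=g(m,-\infty)$.

The data of the problem are:

- an initial value $u_0\in\ell^1$;
- positive sequences $a^0(n,t)$, $b^0(m,t)$, continuous in $t\ge0$ with values in $\ell^\infty$;
- free waves $g_i(t),h_i(t)$, continuous in $t\ge0$.

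We seek $u\in C^1([0,T);\ell^1)$ with $u(0)=u_0$, and sources $q_i,r_i$ bounded at each time, which solve (2.2) and satisfy
$$a\to a^0\ \ (m\to-\infty),\qquad b\to b^0\ \ (n\to-\infty),\qquad q_i-g_i,\ r_i-h_i\to0\ \ (m\text{ or }n\to-\infty).\tag{3.2}$$

For $f\in\ell^1$, let $f_{I,J}$ be the submatrix with rows $I$ and columns $J$, both in increasing order. Define
$$\boxed{\ \tau_f(m,n)=\sum_{\substack{I\subset(-\infty,m),\ J\subset(-\infty,n)\\ |I|=|J|<\infty}}\det f_{I,J}\ }\tag{3.3}$$
with the empty minor equal to 1. Put $\mathcal D=\{f\in\ell^1:\inf\tau_f>0\}$ and $u_f=\Delta_m\Delta_n\ln\tau_f$ for $f\in\mathcal D$.

In the opposite direction, given $u\in\ell^1$ and $k\in\mathbb Z$, let $\chi=\chi^k$ be the bounded solution on $n\le k$ of
$$\chi(m,n)=e^{\sum_{j<m}u(j,k)}-1+\sum_{j<m,\ n\le l<k}\big[(e^u-1)(\chi_{mn}+\chi)\big](j,l).\tag{3.4}$$
Define
$$S(u)(j,k)=\chi^k(j+1,-\infty)-\chi^k(j,-\infty).$$

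Finally, introduce the operators
$$\begin{aligned}
\mathcal Ay&=\tfrac12a^0(y_{\bar n}-y_n)+\tfrac14\sum_i\big[g_i^{\leftarrow}\omega_0(h_i^{\leftarrow},y)-h_i^{\leftarrow}\omega_0(g_i^{\leftarrow},y)\big],\\
\mathcal Bx&=\tfrac12b^0(x_{\bar m}-x_m)+\tfrac14\sum_i\big[g_i^{\downarrow}\omega_0(h_i^{\downarrow},x)-h_i^{\downarrow}\omega_0(g_i^{\downarrow},x)\big].
\end{aligned}$$
They are bounded on the $\ell^1$-spans of the $Y_k$ and of the $X_j$, respectively. Let $\mathcal A$ act in $n$ and $\mathcal B$ in $m$. Then
$$f_t=\Delta_m\Delta_n(\mathcal A+\mathcal B)\Sigma f+\sigma,\qquad\sigma=\frac14\sum_i\big(\Delta_mh_i\,\Delta_ng_i-\Delta_mg_i\,\Delta_nh_i\big),\tag{3.5}$$
is a linear equation in $\ell^1$ with bounded coefficients, continuous in $t$. Its solutions exist for all $t\ge0$.

**Theorem 1.**

(a) $S$ is an analytic diffeomorphism of $\ell^1$ onto the open set $\mathcal D$, with inverse $f\mapsto u_f$.

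(b) Let $f(t)$ solve (3.5) with $f(0)=S(u_0)$. Let $T\in(0,\infty]$ be the first time at which $\inf_{m,n}\tau_{f(t)}=0$. Then $u=u_{f(t)}$, with the sources given by (3.6) below, solves (2.2), (3.2) on $[0,T)$. Every solution with the same data is a restriction of this one. If $T<\infty$, then $\|u(t)\|_1\to\infty$ as $t\to T$.

### 3.2 Proof of Theorem 1

*Step 1: uniqueness.* Let $\mathcal V$ be the Banach space with norm
$$\sup|v|+\sum_m\sup_n|\Delta_mv|+\sum_n\sup_m|\Delta_nv|+\|\Delta_m\Delta_nv\|_1.$$
A bounded function $q$ solves (2.1) with incoming wave $g$ exactly when
$$q=g+\Sigma\big[(e^{-u}-1)(q_m+q_n)\big].\tag{3.6}$$
When (3.6) is iterated, the index $j+k$ decreases strictly along the nested sums. The $s$-th iterate of the operator therefore has norm at most $(2\|e^{-u}-1\|_1)^s/s!$ on $\ell^\infty$. So $q$ is unique, lies in $\mathcal V$, and is analytic in $u$.

The expression
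$$\Delta_m\Delta_n\omega(q,r)=\Delta_nq\,\Delta_mr-\Delta_nr\,\Delta_mq+q_n\Delta_m\Delta_nr-r_n\Delta_m\Delta_nq$$
is a bounded bilinear map $\mathcal V\times\mathcal V\to\ell^1$. Moreover, (3.2) gives $a=a^0\exp\sum_{j<m}(u-u_{\bar n})(j,n)$, and similarly for $b$. Thus the problem is an ordinary differential equation $u_t=\mathcal G(t,u)$ in $\ell^1$, with $\mathcal G$ continuous and locally Lipschitz in $u$. Its solutions are unique.

*Step 2: the two maps are analytic.* The absolute values of the minors of order $s$ sum to at most $\|f\|_1^s/s!$. Each nonempty minor enters (3.3) multiplied by $X_{\max I}Y_{\max J}$. Hence $f\mapsto\tau_f$ is entire with values in $\mathcal V$, and $\mathcal D$ is open. The formula
$$e^{u_f}-1=\frac{\tau\Delta_m\Delta_n\tau-\Delta_m\tau\,\Delta_n\tau}{\tau_m\tau_n},\qquad \tau=\tau_f,$$
shows that $f\mapsto u_f$ is analytic from $\mathcal D$ to $\ell^1$. Since $\tau_f\to1$ as $m$ or $n\to-\infty$, we have $\ln\tau_f=\Sigma u_f$.

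Equation (3.4) is solved as in Step 1, with $j-l$ in place of $j+k$. This gives $\sup|\chi^k|\le C\|u(\cdot,k)\|_1$, and hence
$$|S(u)(j,k)|\le C\big(|u(j,k)|+\|u(j,\cdot)\|_1\|u(\cdot,k)\|_1\big),\tag{3.7}$$
where $C$ depends only on an upper bound for $\|u\|_1$. The bound also holds for complex $u$, and each entry of $S(u)$ is entire. So $S:\ell^1\to\ell^1$ is analytic.

*Step 3: the Pfaffian form.* Let $f$ have finite support. Let $\theta$ be an ordered column of an even number of steps, containing all the steps that occur in the computation at hand. Put $\omega=(\omega_0(e,e'))$. Let $E$ be the skew matrix with $E(X_j,Y_k)=f(j,k)$ and no other entries above the diagonal.

For any invertible skew $E$ one has the expansion [13, 14]
$$\frac{\operatorname{Pf}(E^{-1}+\omega)}{\operatorname{Pf}E^{-1}}=\sum_{|Z|\text{ even}}(-1)^{|Z|/2}\operatorname{Pf}E_Z\operatorname{Pf}\omega_Z,\tag{3.8}$$
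where $E_Z,\omega_Z$ are principal submatrices. The right side is a polynomial in $E$ whose square is $\det(I+\omega E)$.

By (3.1), $\operatorname{Pf}\omega_Z=(-1)^{|Z|/2}\prod_{e\in Z}e$. For our $E$, the Pfaffian $\operatorname{Pf}E_Z$ vanishes unless $Z=\{X_j\}_{j\in I}\cup\{Y_k\}_{k\in J}$ with $|I|=|J|$. In that case it equals $\det f_{I,J}$, because the reversed order of the $X_j$ cancels the usual sign. So the right side of (3.8) is $\tau_f$.

Now let $f\in\mathcal D$, and put
$$\Gamma=E(I+\omega E)^{-1},\qquad Q=(I+\omega E)^{-1}\theta,\qquad\tilde\omega=(I+\omega E)^{-1}\omega=\omega-\omega\Gamma\omega.$$
For invertible $E$, Lemma 1 applies on the background $u=0$, $a=a^0$, $b=b^0$, with $\Omega=E^{-1}+\omega$. Since $\Theta=EQ$ and $\Gamma=E-E\tilde\omega E$, it also shows that $Q$ solves the transformed equation (2.1) and has potential matrix $\tilde\omega$. All these identities are rational in $E$, so they persist for our possibly singular $E$.

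If $m$ or $n$ is sufficiently negative, then $\omega E\theta=0$ and $Q=\theta$. Therefore $\alpha^TQ$ is the solution of (3.6) with $u=u_f$ and $g=\alpha^T\theta$.

*Step 4: proof of (a).* For finitely supported $f\in\mathcal D$, consider
$$\chi=-\Theta_{Y_k}=\sum_jf(j,k)Q_{X_j}.$$
It is bounded and solves (2.1) with $u=u_f$. It vanishes for very negative $m$, and equals $\sum_{j<m}f(j,k)$ for very negative $n$. On the row $n=k$, the vector $\Delta_n\theta$ is the unit vector of $Y_k$, so Lemma 1 gives
$$\chi(m,k)=\frac{\tau_f(m,k+1)}{\tau_f(m,k)}-1=e^{\sum_{j<m}u(j,k)}-1.$$
Summing $\Delta_m\Delta_n\chi=(1-e^u)(\chi_{mn}+\chi)$ yields (3.4). Hence $S(u_f)=f$.

Conversely, let $u$ be supported in a box. By (3.3),
$$\tau_f(j+1,k+1)=f(j,k)\,\tau_f(j,k)+\text{terms in the other }f(j',k')\text{ with }j'\le j,\ k'\le k.$$
So the equation $\tau_f=e^{\Sigma u}$ can be solved recursively for an $f$ supported in the same box. Outside the box, both sides are continued in the same way. Thus $u=u_f$ and $f=S(u)$.

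By density and Step 2, $\tau_{S(u)}=e^{\Sigma u}\ge e^{-\|u\|_1}$ for all $u\in\ell^1$, and $S(u_f)=f$ for all $f\in\mathcal D$. This proves (a).

*Step 5: the time evolution.* Fix $t$, and let $\delta$ be the derivative in the direction of the right side of (3.5). We claim that $\delta u_f=\mathcal G(t,u_f)$. Both sides are continuous in $f,g_i,h_i$. We may therefore assume that $f$ has finite support and that $g_i=\alpha_i^T\theta$, $h_i=\beta_i^T\theta$.

Split $\alpha=\alpha^X+\alpha^0+\alpha^Y$ according to the type of step. Then $g^{\leftarrow}$ and $g^{\downarrow}$ have coefficients $\alpha^{\leftarrow}=\alpha^0+\alpha^Y$ and $\alpha^{\downarrow}=\alpha^0+\alpha^X$, and
$$\alpha\wedge\beta=\alpha^{\leftarrow}\wedge\beta^{\leftarrow}+\alpha^{\downarrow}\wedge\beta^{\downarrow}+\alpha^X\wedge\beta^Y+\alpha^Y\wedge\beta^X.\tag{3.9}$$
Let $L$ be the matrix of the map $X_j\mapsto\mathcal BX_j$, $Y_k\mapsto\mathcal AY_k$, written as $\theta\mapsto L\theta$. Only the steps in the support of $E$ matter here. Equation (3.5) says that
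$$\delta E=L^TE+EL+\frac14\sum_i\big(\beta_i^Y\wedge\alpha_i^X+\beta_i^X\wedge\alpha_i^Y\big).$$
We have $2\delta\ln\tau_f=\operatorname{tr}(\tilde\omega\,\delta E)$, $E\tilde\omega=\Gamma\omega$ and $\tilde\omega E=\omega\Gamma$. Hence
$$2\delta\ln\tau_f=\operatorname{tr}\big(\Gamma(L\omega+\omega L^T)\big)+\frac12\sum_i\big[(\alpha_i^X)^T\tilde\omega\beta_i^Y+(\alpha_i^Y)^T\tilde\omega\beta_i^X\big].\tag{3.10}$$

The formula for $\mathcal A$ annihilates every $X_j$, because $\omega_0(h^{\leftarrow},X_j)=h^{\leftarrow}X_j$. Likewise the formula for $\mathcal B$ annihilates every $Y_k$. So $L\theta$ is a sum of the variations in Lemma 2, and
$$L\omega+\omega L^T=\frac12V+\frac14\sum_i\sum_{\bullet\in\{\leftarrow,\downarrow\}}(\omega\beta_i^\bullet)\wedge(\omega\alpha_i^\bullet).$$
Indeed, both sides have the same differences and vanish when $m$ and $n$ are very negative. Also,
$$\tfrac12\operatorname{tr}\big(\Gamma\,(\omega\beta)\wedge(\omega\alpha)\big)=-\alpha^T\omega\Gamma\omega\beta=\alpha^T(\tilde\omega-\omega)\beta.$$
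Inserting these into (3.10) and using (3.9), we obtain
$$2\delta\ln\tau_f=\frac12\operatorname{tr}(\Gamma V)+\frac12\sum_i\Big[\alpha_i^T\tilde\omega\beta_i-\omega_0(g_i^{\leftarrow},h_i^{\leftarrow})-\omega_0(g_i^{\downarrow},h_i^{\downarrow})\Big].$$
Apply $\Delta_m\Delta_n$. The last two terms each depend on one lattice variable and drop out. By Step 3, $\alpha_i^T\tilde\omega\beta_i$ is a potential $\omega(q_i,r_i)$. The background has $\mathcal N=0$, so Lemma 1 proves the claim.

Thus $u_{f(t)}$ is a solution on $[0,T)$, and it is unique by Step 1. If $T<\infty$, then $\|u(t)\|_1\ge-\ln\inf\tau_{f(t)}\to\infty$, so the solution cannot be continued. ∎

## 4 Explicit solutions of the symmetric 2DLV ESCS

### 4.1 Bessel-type solutions

Suppose that $\Sigma f=\sum_{\mu,\nu=1}^R\kappa_{\mu\nu}x_\mu(m)y_\nu(n)$, with $x_\mu$ and $y_\nu$ in the $\ell^1$-spans of the $X_j$ and of the $Y_k$. Expanding in steps and passing to the limit shows that (3.8) still gives $\tau_f$, now with
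$$\theta=(x_1,\dots,x_R,y_1,\dots,y_R)^T,\qquad\omega=\omega_0(\theta,\theta),\qquad E=\begin{pmatrix}0&\kappa\\-\kappa^T&0\end{pmatrix}.\tag{4.1}$$
So $f$ of finite rank gives a finite Pfaffian of the form used in [6, 7].

In this subsection and the next, take $a^0=b^0=1$ and $g_i^{\downarrow}=h_i^{\leftarrow}=0$. This includes the equation without sources. The sums in $\mathcal A$ and $\mathcal B$ then vanish. Let $J(n,t)$ be the Bessel function of order $n$, and let $U(t)$ be convolution with $J(j,t)J(k,t)$. The solution of (3.5) is
$$f(t)=U(t)\hat f(t),\qquad\hat f(t)=S(u_0)+\int_0^tU(-s)\sigma(s)\,ds.\tag{4.2}$$
With $\Phi(n,t)=\sum_{i<n}J(i,t)$, this reads
$$\Sigma f=\sum_{j,k}\hat f(j,k,t)\,\Phi(m-j,t)\,\Phi(n-k,t).$$
In particular, without sources, *every initial value supported in an $M\times N$ box evolves as a Pfaffian of order at most $2\min(M,N)$*.

For example, let $u_0$ equal $s$ at the origin and zero elsewhere. Then
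$$\tau=1+(e^s-1)\Phi(m,t)\Phi(n,t),\qquad e^u-1=\frac{(e^s-1)J(m,t)J(n,t)}{\tau_m\tau_n}.\tag{4.3}$$
Since $\Phi(0,t)=-t/2+O(t^2)$ and $\Phi(+\infty,t)=1$, we get $T\le4/(e^s-1)$ for large $s$. Thus blow-up does occur.

### 4.2 Global decaying solutions

Put $d(k)=(1+|k|)^{1/2}$ and $\|v\|_*=\sum d(j)d(k)|v(j,k)|$.

**Theorem 2.** There are absolute constants $\varepsilon_0,C>0$ with the following property. If
$$\varepsilon=\|u_0\|_*+\int_0^\infty\|U(-s)\sigma(s)\|_*\,ds\le\varepsilon_0,$$
then $T=\infty$ and $\sup_{m,n}|u|\le C\varepsilon(1+t)^{-2/3}$. The exponent cannot be improved.

*Proof.* Let $P(\eta)=n\eta-t\sin\eta$. We have $J(n,t)=\frac1{2\pi}\int_{-\pi}^\pi e^{iP}d\eta$, and so van der Corput's lemma [19, Ch. VIII] gives $|J|\le C(1+t)^{-1/3}$ uniformly in $n$. Also
$$\Phi(n,t)=\frac12+\frac1{2\pi}\,\mathrm{p.v.}\!\int_{-\pi}^\pi\frac{e^{iP}\,d\eta}{e^{i\eta}-1}=\frac1\pi\int_0^1\frac{\sin P}{\eta}\,d\eta+O(1).$$
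Split the last integral at $\eta_0=\min(1,t^{-1/3})$. On $[0,\eta_0]$ we have $|P-(n-t)\eta|\le t\eta^3/6$, so this part differs by $O(1)$ from a sine integral. On $[\eta_0,1]$, which is nontrivial only for $t>1$, we have $|P'''|\ge t\cos1$. Van der Corput's lemma bounds this part by $Ct^{-1/3}/\eta_0=C$. Hence $\Phi$ is uniformly bounded.

Put $y=\Phi(n-l,t)$ and $\zeta=\Phi(n-k,t)-y$. The translates of $J(\cdot,t)$ are orthonormal, so $\|\Delta_ny\|_2=1$ and $\|\zeta\|_2=|k-l|^{1/2}$. Summation by parts gives
$$|\omega_0(y+\zeta,y)|=\Big|y\zeta-\sum_{i<n}\big(\zeta(i)+\zeta(i+1)\big)\big(y(i+1)-y(i)\big)\Big|\le C\,d(k)d(l).$$
The same bound holds in the $m$ direction, and the mixed potentials are products of two values of $\Phi$.

By (3.7) and (4.2), $\|\hat f(t)\|_*\le C\varepsilon$. By density we may assume that $\hat f(t)$ has finite support. Use (4.1) with $\kappa=\hat f(t)$ and with translates of $\Phi$ as the entries of $\theta$. The bounds above give
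$$|\operatorname{tr}(\omega E)^s|\le(C\varepsilon)^s,\qquad\|E(\omega E)^{s-1}\|_*\le(C\varepsilon)^s.$$
For small $\varepsilon_0$, the series for $\ln\tau=\frac12\operatorname{tr}\ln(I+\omega E)$ and for $\Gamma$ converge, with $|\ln\tau|\le C\varepsilon$ and $\|\Gamma\|_*\le C\varepsilon$. Hence $T=\infty$. By Lemma 1,
$$e^u-1=\frac{\tau^2}{\tau_m\tau_n}\Big(\langle\Delta_m\theta,\Delta_n\theta\rangle-\langle\Delta_m\theta,\theta\rangle\langle\theta,\Delta_n\theta\rangle\Big).$$
The entries of $\Delta_m\theta$ and $\Delta_n\theta$ are $O((1+t)^{-1/3})$, which gives the decay.

Sharpness follows from (4.3) with small $s\ne0$, since $n^{1/3}J(n,n)$ tends to a positive constant [20, §8.2]. ∎

### 4.3 Lump solutions

On the zero background, Proposition 1 with $\theta=(1,\,(m-t)^2-(n-t)^2)^T$ gives a single lump, $\tau=(m-t)^2+(n-t)^2+C(t)$ with $C(t)>0$. To obtain many lumps with different velocities, we use the background $\phi=u_*mn$ with $u_*\ne0$. Here $a=b=1$.

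Let $\mu=-\tanh(u_*/2)$. For non-real $p$ put
$$z=\frac{1+p}{1-p},\qquad w=\frac{p+\mu}{p-\mu},\qquad\theta(p)=z^mw^ne^{\frac t2(z^{-1}-z+w^{-1}-w)}.$$
These functions satisfy both linear equations of Proposition 1, and $\theta(p)\theta(-p)=1$.

Substitution into (2.3) and (2.4) shows that, for $p'\ne-p$, the entry of $\Omega$ for the pair $(p,p')$ can be taken to be $\frac{p'-p}{p'+p}\theta(p)\theta(p')$. For the pair $(p,-p)$, with $\lambda=-p^2$, the entry is
$$\xi=-\frac{4p}{1+\lambda}\Big(m-\frac{1-\lambda}{1+\lambda}t\Big)-\frac{4\mu p}{\lambda+\mu^2}\Big(n-\frac{\lambda-\mu^2}{\lambda+\mu^2}t\Big)+\gamma(t),\tag{4.4}$$
where $\dot\gamma$ supplies the source term in (2.4).

Take the $4N$ parameters $p_1,-p_1,\dots,p_N,-p_N$, followed by their complex conjugates. Use the entries $\xi_j$ and $\bar\xi_j$ for the opposite pairs, with arbitrary complex $C^1$ functions $\gamma_j(t)$. The exponentials factor out of the Pfaffian with product 1. Thus $\tau=\operatorname{Pf}M$, where $M$ has the entries $\xi_j,\bar\xi_j$ for opposite pairs and $(p'-p)/(p'+p)$ otherwise.

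**Theorem 3.** Let $\lambda_j=-p_j^2$, $1\le j\le N$, be distinct points of the open upper half-plane with
$$\arg\lambda_1+\dots+\arg\lambda_N<\frac\pi2.\tag{4.5}$$
Then $\tau>0$ everywhere, for every choice of the $\gamma_j$. The function $u=u_*+\Delta_m\Delta_n\ln\tau$ solves (2.2) with $2N$ real pairs of sources, and $u-u_*=O((m^2+n^2)^{-1})$ at each time. For constant $\gamma_j$ it solves the symmetric 2DLV equation, and as $t\to\pm\infty$ it separates into $N$ lumps with distinct velocities and no phase shifts.

*Proof.* The matrix has the form $M=\begin{pmatrix}A&B\\\bar B&\bar A\end{pmatrix}$, with $A$ skew and $B$ constant and anti-Hermitian. Hence $\tau$ is real.

We first show that $-iB$ is positive definite. The matrix
$$G_{jk}=\frac{i}{\lambda_j-\bar\lambda_k}=\int_0^\infty e^{i(\lambda_j-\bar\lambda_k)s}\,ds$$
is positive definite. On passing to sums and differences of the basis vectors for $\pm p_j$, the matrix $-iB$ splits into the blocks $(4p_j\bar p_kG_{jk})$ and $2H$, where
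$$H_{jk}=(\lambda_j+\bar\lambda_k)G_{jk}=2\lambda_jG_{jk}-i.$$
The first block is positive definite. For the second, the rank-one update formula gives
$$\det H=2^N\det G\,\Big(1-\frac12\sum_kv_k\Big)\prod_j\lambda_j,\qquad\text{where }\ \sum_k\frac{v_k}{\lambda_j-\bar\lambda_k}=\frac1{\lambda_j}.$$
Comparing zeros, poles and the residue at $0$, we have
$$\frac1x-\sum_k\frac{v_k}{x-\bar\lambda_k}=\frac1x\prod_j\frac{\bar\lambda_j(x-\lambda_j)}{\lambda_j(x-\bar\lambda_j)}.$$
Letting $x\to\infty$ gives $1-\sum_kv_k=\prod_j\bar\lambda_j/\lambda_j$. Therefore
$$\det H=2^N\det G\cdot\operatorname{Re}(\lambda_1\cdots\lambda_N).$$
The same formula holds for each leading minor, so (4.5) makes $H$ positive definite.

Suppose that $M$ is singular. Its kernel is invariant under $(v,v')\mapsto(\bar v',\bar v)$, so it contains a nonzero vector $(v,\bar v)$. Then $0=v^T(Av+B\bar v)=v^TB\bar v$, which contradicts definiteness. So $\tau$ has no zero for $(\xi_1,\dots,\xi_N)\in\mathbb C^N$. It has degree at most one in each $\xi_j$ and $\bar\xi_j$, with top term $\prod|\xi_j|^2$. Hence $\tau>0$.

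Proposition 1 now applies, with the sources $q=\Theta_{2j}$, $r=4\dot\gamma_j\Theta_{2j-1}$ and their conjugates. Each conjugate couple can be replaced by the real pairs $(2\operatorname{Re}q,\operatorname{Re}r)$ and $(-2\operatorname{Im}q,\operatorname{Im}r)$. The source term vanishes when all $\gamma_j$ are constant.

The coefficients of $n$ and $m$ in (4.4) have the ratio $\mu(1+\lambda)/(\lambda+\mu^2)$, which is not real because $0<|\mu|<1$. So $\tau$ is a polynomial in $m,n$ with positive definite leading form. This gives the spatial decay.

It also follows that $\xi_j=0$ defines one moving point of the plane. For constant $\gamma_j$, its velocity $(s,s')\in\mathbb R^2$ satisfies
$$(\lambda+\mu^2)^2\big[s(1+\lambda)-1+\lambda\big]+\mu(1+\lambda)^2\big[s'(\lambda+\mu^2)-\lambda+\mu^2\big]=0$$
at $\lambda=\lambda_j$. The left side is a real polynomial in $\lambda$ of degree at most three, and it is nonzero at $\lambda=-1$. It has at most one root in the upper half-plane, so the velocities are distinct.

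If $\xi_j$ stays bounded as $t\to\pm\infty$, all the other $\xi_k$ therefore tend to infinity, and
$$\frac{\tau}{\prod_{k\ne j}|\xi_k|^2}-|\xi_j|^2\longrightarrow\frac{4|\lambda_j|\operatorname{Re}\lambda_j}{(\operatorname{Im}\lambda_j)^2}.\tag{4.6}$$
This is the same one-lump tau function at both ends of time. Where all $\xi_k$ tend to infinity, $u\to u_*$. ∎

For $N=1$, the constant in (4.6) shows that (4.5) is also necessary for positivity for all $\gamma_1$. With sources, the points $\xi_j=0$ can follow any prescribed $C^1$ paths. The individual sources contain exponential factors, which cancel in the source term.

## 5 Conclusions and discussions

The symmetric 2DLV ESCS has been linearized on the whole of $\ell^1(\mathbb Z^2)$. Every solution of the initial-boundary value problem is given by the sum of minors (3.3), which is a limit of finite Pfaffians, and this formula determines the life span exactly. Small data lead to global decaying solutions, while large data can blow up. Nonsingular $N$-lump solutions exist for every $N$, with and without sources, which confirms the conjecture of [7].

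Some questions remain. Theorem 1 does not cover data that fail to be summable, such as line solitons. We do not know whether the weight in Theorem 2 can be removed. For $N\ge2$, condition (4.5) has only been shown to be sufficient.
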